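\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\epsilon}
\def\zz{\mathbb{Z}_N}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\wphi{\widehat{\varphi}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The length of arithmetic progressions in sumsets\\ of subsets of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a random subset of $\zz$ of density $p$, and let $A$ range over
the subsets of $W$ of a fixed relative density $\alpha<1/2$. We prove that,
with high probability, Green's bound $\exp(c\sqrt{\log N})$ for the length of
a progression in $A+A$ holds as soon as $p\geq N^{-1/2}(\log N)^{1/4}$, and
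that this threshold is sharp. We also prove that Green's exponent $1/2$ is the
true one from the threshold up to $p=N^{-1/2}\exp((\log N)^{o(1)})$. For
$m\geq3$ summands, the threshold for progressions of length $N^c$ is shown to
be $N^{-1+1/m}(\log N)^{1/m}$. The main tool is a transference theorem with an
exponentially small exceptional set.
\end{abstract}


\section{Introduction}\label{sec-intro}

This paper is concerned with the question of how much of the arithmetic
structure of sumsets survives when a dense set of residues is replaced by a
relatively dense subset of a sparse random set. Questions of this kind go back
to Kohayakawa, {\L}uczak and R\"odl \cite{KLR}, who showed that Roth's theorem
holds inside a random set of density $CN^{-1/2}$. For configurations of a fixed
size, the thresholds are now known in great generality, by the work of
Conlon--Gowers \cite{CG} and Schacht \cite{Schacht}. The progressions found in
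sumsets are of a different nature, since their length grows rapidly with $N$
and the rate of growth is the quantity of interest.

We first recall the dense case. Write $mA=A+\dots+A$, with $m$ summands.
Bourgain \cite{Bourgain} discovered that if $A\subset\zz$ has fixed density
$\alpha>0$, then $A+A$ contains a progression of length
$\exp(c(\log N)^{1/3})$. Green \cite{Green} raised this to
\begin{equation}\label{e-green}
\exp\big(c\alpha\sqrt{\log N}\big).
\end{equation}
Other proofs were found by Sanders \cite{Sanders} and by Croot, {\L}aba and
Sisask \cite{CLS}, who also improved the dependence on $\alpha$. In the opposite
direction, for each $\alpha<1/2$ the niveau sets of Ruzsa \cite{Ruzsa} have no
progression of length $\exp((\log N)^{2/3+\eps})$ in their sumsets. With three
or more summands the right length is a power of $N$, as shown by Freiman,
Halberstam and Ruzsa \cite{FHR}; see \cite{Green}, \cite{Henriot} for
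quantitative improvements.

The random version of the problem was introduced by Hamel and {\L}aba. For
fixed $\alpha$, their result reads as follows.

\begin{theorem}\label{thm-HL}\cite{HL}
Let $W$ contain each element of $\zz$ independently with probability
$p\geq N^{-\theta}$, where $\theta<1/140$. Fix $\alpha>0$. With probability
$1-o(1)$, every $A\subset W$ with $|A|\geq\alpha|W|$ has a progression of length
$$\exp\Big(c_\alpha\frac{\log\log N}{\log\log\log N}\Big)$$
in its sumset $A+A$.
\end{theorem}

They pointed to $\theta=1/2$ as the natural limit, and noted that their method
did not appear to reach it. The length in Theorem \ref{thm-HL} is also smaller
than any power of $\log N$, and so is far from (\ref{e-green}). At $p=N^{-1/2}$,
Alon and Pham \cite{AP} have shown that the longest progression in the full
sumset $W+W$ has length of order $\log N$. Some assumption such as randomness is
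necessary in all these results: Croot, Ruzsa and Schoen \cite{CRS} constructed,
for each $\theta>0$, sets of size $N^{1-\theta}$ whose sumsets contain only
progressions of bounded length.

We turn to our results. From now on $N$ is a large prime, $m\geq2$ is fixed,
and $W$ contains each element of $\zz$ independently with probability
$p=p(N)$. We put
$$\lambda=p^mN^{m-1},$$
which is, up to a constant, the expected number of ways to write a given residue
as a sum of $m$ elements of $W$. We always assume that $\lambda\geq1$. Let
$L_m(W,\alpha)$ be the largest $k\leq N$ such that $mA$ contains a $k$-term
progression, with non-zero difference, for every $A\subset W$ with
$|A|\geq\alpha|W|$.

\begin{theorem}\label{thm-main}
Fix $0<\alpha<1/2$. Each of the following holds with probability $1-o(1)$ as
$N\to\infty$, with implicit constants depending on $\alpha$ and $m$.

\smallskip
(i) If $m=2$ and $\log\log N\leq\lambda\leq\sqrt{\log N}$, then
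$\log L_2(W,\alpha)\asymp\lambda$.

\smallskip
(ii) If $m=2$ and $\lambda\geq\sqrt{\log N}$, then
$\log L_2(W,\alpha)\gg\sqrt{\log N}$. If in addition
$\lambda\leq\exp((\log N)^{o(1)})$, then
$$L_2(W,\alpha)=\exp\big((\log N)^{1/2+o(1)}\big).$$

(iii) If $m\geq3$ and $\lambda\geq\log\log N$, then
$\log L_m(W,\alpha)\asymp\min(\lambda,\log N)$.
\end{theorem}

For example, if $p=N^{-1/2}(\log N)^a$ with $a>0$, then
$$L_2(W,\alpha)=\exp\big((\log N)^{\min(2a,\,1/2)+o(1)}\big).$$
The exponent increases with $a$ until it reaches Green's value $1/2$, and then
stays there. This plateau is not caused by a shortage of sums, since for
$a>1/2$ the set $W+W$ is typically all of $\zz$.

Theorem \ref{thm-main} is an immediate consequence of the next two theorems and
the trivial bound $L_m\leq N$. The first of them gives the lower bounds. It
allows $\alpha$ to tend to $0$, and has the same dependence on $\alpha$ as
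(\ref{e-green}). Let
$$\Theta=\alpha\sqrt{\log N}\ \hbox{ if }m=2,\qquad
\Theta=\alpha^3\log N\ \hbox{ if }m\geq3.$$

\begin{theorem}\label{thm-lower}
There is a $c=c(m)>0$ with the following property. Assume that
\begin{equation}\label{e-alpha}
(\log N)^{-1/4}\leq\alpha\leq1,
\end{equation}
\begin{equation}\label{e-k}
1\leq k\leq\frac{\alpha}{20}\exp\big(c\min(\alpha^{m+2}\lambda,\Theta)\big).
\end{equation}
Then, with probability $1-o(1)$,
\begin{quote}
whenever $A\subset W$ and $|A|\geq\alpha|W|$, there is a $k$-term arithmetic
progression in $mA$.
\end{quote}
\end{theorem}

\begin{theorem}\label{thm-upper}
(i) There is a $C=C(m)$ such that, with probability $1-o(1)$, the set $mW$
contains no progression longer than $\exp(C(\lambda+\log\log N))$.

\smallskip
(ii) Let $m=2$, fix $0<\alpha<1/2$, and put
$R=\log(e^2+\lambda/\sqrt{\log N})$. There is a $C=C(\alpha)$ such that, with
probability $1-o(1)$,
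\begin{quote}
there is a set $A\subset W$ with $|A|\geq\alpha|W|$ for which $A+A$ contains no
progression longer than $\exp(C\sqrt{R\log R\,\log N})$.
\end{quote}
\end{theorem}

Part (ii) gives an exponent smaller than Ruzsa's $2/3$ whenever
$\lambda\leq\exp((\log N)^{1/3-\eps})$. We do not close the gap between $1/2$
and $2/3$ for dense sets, nor for $p=N^{-\theta}$ with a fixed $\theta<1/2$.
What the theorem says about the dense problem is that no argument which improves
the exponent $1/2$ can remain valid in random sets of density
$N^{-1/2}(\log N)^{a}$, however large $a$ may be.

The lower bounds come from a transference theorem, Theorem \ref{thm-transfer}
below. As in \cite{HL}, the large Fourier coefficients of $A$ provide a model
for the sumset, and the model contains many long progressions. To transfer a
progression of length $k$, we have to know that the model is wrong on a set of
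density less than about $1/k$. Near the threshold this calls for an error of
size $e^{-c\lambda}$, uniformly in $A$, whereas an $L^2$ estimate can only save
a power of $\lambda$. We obtain the exponential bound by revealing $W$ one point
at a time, in a random order. The set $A$ may depend on $W$ in any way, but it
does not depend on the order, and this is what lets us control the process.

The construction behind Theorem \ref{thm-upper}(ii) is Ruzsa's niveau set,
with different parameters. A sum does not have to be absent from the dense set
in order to be lost on passing to $W$; it is enough for it to be unpopular. The
use of niveau sets to limit the structure of popular differences is due to Wolf
\cite{Wolf}; see also \cite{Sanders-pop}.

Here is the plan of the paper. Section \ref{sec-prelim} contains the notation
and the standard tools. In Section \ref{sec-long} we deduce Theorem
\ref{thm-lower} from two estimates, which are then proved in Sections
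\ref{sec-main} and \ref{sec-exposure}. Sections \ref{sec-missing} and
\ref{sec-niveau} prepare the upper bounds, and Theorem \ref{thm-upper} is proved
in Section \ref{sec-upper}.


\section{Preliminaries}\label{sec-prelim}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the
nearest integer. The symbol $\ee_{x\in X}$ denotes the average over $X$, which
is $\zz$ if not specified, and $\pp$ is reserved for the probability of a random
event. The Fourier transform is $\widehat f(\xi)=\ee_xf(x)e(-x\xi/N)$. For a
non-empty $B\subset\zz$ we let $\varphi_B=N|B|^{-1}{\bf 1}_B$, so that
$$\wphi_B(\xi)=\ee_{b\in B}\,e(-b\xi/N),\qquad
\sum_\xi|\wphi_B(\xi)|^2=N/|B|.$$
Constants may depend on $m$. Until the end of Section \ref{sec-exposure} we
assume (\ref{e-alpha}), and all estimates are uniform in $\alpha$ and $p$. We
fix the parameters
$$\kappa=\frac1{20m},\qquad \eps_0=N^{-1/(3m)},$$
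and note that $\eps_0N^{3\kappa}=o(1)$.

We will use two standard probabilistic results.

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lemma-hoeffding}
Let $Y_1,\dots,Y_t\in[-D,D]$ be either independent, or a uniform sample without
replacement from a finite population. Then the probability that $\sum Y_j$
differs from its mean by more than $u$ is at most $2\exp(-u^2/(2tD^2))$.
\end{lemma}

\begin{lemma}[Harris \cite{Harris}; van den Berg--Kesten \cite{BK}]\label{lemma-BK}
For a family $\mathcal H$ of subsets of $\zz$, let $q(\mathcal H)$ be the
probability that $W$ contains a member of $\mathcal H$. Then
$$q(\mathcal H)\leq1-\prod_{E\in\mathcal H}(1-p^{|E|}).$$
The probability that $W$ contains pairwise disjoint sets
$E_1\in\mathcal H_1,\dots,E_t\in\mathcal H_t$ is at most
$q(\mathcal H_1)\cdots q(\mathcal H_t)$.
\end{lemma}

\begin{definition}
The set $W$ is {\em uniform} if $|W|\geq pN/2$ and $|\wphi_W(\xi)|\leq\eps_0$
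for all $\xi\neq0$.
\end{definition}

We have $pN=(\lambda N)^{1/m}\geq N^{1/m}$, so that $|W|\geq pN/2$ with
probability $1-o(1)$. Conditioning on $|W|$ and applying Lemma
\ref{lemma-hoeffding} to the real and imaginary parts of each character, we see
that $W$ is uniform with probability $1-o(1)$.

\begin{definition}
For a non-empty $A\subset\zz$, let
$$\Gamma_A=\{\xi:\ |\wphi_A(\xi)|\geq N^{-\kappa}\},\qquad
P_A(s)=\sum_{\xi\in\Gamma_A}\wphi_A(\xi)^m\,e(s\xi/N).$$
\end{definition}

The function $P_A$ is our model for the sumset $mA$. It is real, since
$\Gamma_A$ is symmetric, and it has mean $1$. The only restriction-type estimate
that we need is the following elementary relative of those in
\cite{Green-primes}, \cite{GT}.

\begin{lemma}\label{lemma-sieve}
Let $W$ be uniform.

(i) If $|\Gamma|\leq1/\eps_0$, then for all complex numbers $c_\xi$,
$$\ee_{w\in W}\Big|\sum_{\xi\in\Gamma}c_\xi e(w\xi/N)\Big|^2
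\leq2\sum_{\xi\in\Gamma}|c_\xi|^2.$$

(ii) If $A\subset W$ and $|A|\geq\alpha|W|$, then $|\Gamma_A|\leq N^{3\kappa}$ and
\begin{equation}\label{e-l2}
\sum_{\xi\in\Gamma_A}|\wphi_A(\xi)|^2\leq2/\alpha.
\end{equation}
\end{lemma}

\begin{proof}
On expanding the square in (i), the off-diagonal terms contribute at most
$\eps_0(\sum|c_\xi|)^2\leq\eps_0|\Gamma|\sum|c_\xi|^2$. This proves (i). Now
take $c_\xi=\wphi_A(\xi)$, and let $u$ be the resulting trigonometric
polynomial. By the Cauchy--Schwarz inequality,
$$\sum_{\xi\in\Gamma}|c_\xi|^2=\ee_{a\in A}u(a)
\leq\big(\alpha^{-1}\ee_{w\in W}|u(w)|^2\big)^{1/2}
\leq\Big(\frac2\alpha\sum_{\xi\in\Gamma}|c_\xi|^2\Big)^{1/2}.$$
Hence $\sum_{\Gamma}|c_\xi|^2\leq2/\alpha$ whenever $|\Gamma|\leq1/\eps_0$. A
subset of $\Gamma_A$ with $\lceil N^{3\kappa}\rceil$ elements would give
$N^\kappa\leq2/\alpha$, which is false. Thus $|\Gamma_A|\leq N^{3\kappa}$, and
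we may take $\Gamma=\Gamma_A$.
\end{proof}


\section{Long arithmetic progressions in sumsets}\label{sec-long}

Theorem \ref{thm-lower} follows from two estimates. The first says that the
model is large along many progressions with a common difference.

\begin{proposition}\label{prop-model}
There is a $c_1>0$ such that the following holds for large $N$. Suppose that $A$
obeys (\ref{e-l2}) and that $1\leq k\leq\alpha\exp(c_1\Theta)$. Then there is a
$t\neq0$ such that
\begin{equation}\label{e-model}
\big|\{x:\ P_A(x+jt)\geq1/2\hbox{ for all }0\leq j<k\}\big|\geq\alpha N/16.
\end{equation}
\end{proposition}

The second says that almost every point at which the model is large belongs to
the sumset.

\begin{theorem}\label{thm-transfer}
There is a $c_2=c_2(m)>0$ such that, with probability $1-o(1)$, every
$A\subset W$ with $|A|\geq\alpha|W|$ obeys
\begin{equation}\label{e-transfer}
\big|\{s\notin mA:\ P_A(s)\geq1/2\}\big|
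\leq N\max\big(\exp(-c_2\alpha^{m+2}\lambda),\,N^{-\kappa}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $c=\min(c_1,c_2,\kappa)$. We may assume that $W$ is uniform and satisfies
the conclusion of Theorem \ref{thm-transfer}. Let $A\subset W$ with
$|A|\geq\alpha|W|$. By Lemma \ref{lemma-sieve} and Proposition
\ref{prop-model}, there is a $t\neq0$ for which (\ref{e-model}) holds.

Let $E$ be the set on the left side of (\ref{e-transfer}). Since
$\Theta\leq\log N$, it follows from (\ref{e-k}) and (\ref{e-transfer}) that
$k|E|\leq\alpha N/20$. Therefore the progression $x,x+t,\dots,x+(k-1)t$ meets
$E$ for at most $\alpha N/20$ values of $x$. At least one of the progressions
counted in (\ref{e-model}) must then avoid $E$, and this progression lies in
$mA$.
\end{proof}


\section{The main term estimate}\label{sec-main}

Here we prove Proposition \ref{prop-model}. For $m=2$ we use the Fourier
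sampling argument of Croot, {\L}aba and Sisask \cite{CLS}, and for $m\geq3$
the classical argument of Bogolyubov.

Let $D=\sum_\xi|\widehat{P_A}(\xi)|$. By (\ref{e-l2}) we have
$1\leq D\leq2/\alpha$. Since $P_A\leq D$ and $\ee P_A=1$,
\begin{equation}\label{e-level}
|\{x:\ P_A(x)\geq3/4\}|\geq\alpha N/8.
\end{equation}
We first find a function
$$u(x)=\re\sum_{l=1}^rz_l\,e(x\xi_l/N),\qquad\sum_{l=1}^r|z_l|\leq2/\alpha,$$
with few terms, such that
\begin{equation}\label{e-approx}
|\{x:\ |u(x)-P_A(x)|>1/16\}|\leq\frac{\alpha N}{32k}.
\end{equation}

Suppose that $m=2$, and let $r=\lceil2^{11}\alpha^{-2}\log(64k/\alpha)\rceil$.
Choose $\xi_1,\dots,\xi_r$ independently, taking the value $\xi$ with
probability $|\widehat{P_A}(\xi)|/D$, and put
$z_l=Dr^{-1}\widehat{P_A}(\xi_l)/|\widehat{P_A}(\xi_l)|$. For each $x$, the
number $u(x)$ is an average of $r$ independent variables in $[-D,D]$ with mean
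$P_A(x)$. By Lemma \ref{lemma-hoeffding},
$$\pp\big(|u(x)-P_A(x)|>1/16\big)\leq2\exp(-2^{-11}\alpha^2r)
\leq\frac{\alpha}{32k}.$$
Summing over $x$, we see that some choice of the frequencies gives
(\ref{e-approx}).

If $m\geq3$, let $u$ consist of those terms of $P_A$ for which
$|\wphi_A(\xi)|\geq\alpha/32$. By (\ref{e-l2}) there are
$r\leq2^{11}\alpha^{-3}$ of them, and the other terms add up to at most
$(\alpha/32)(2/\alpha)=1/16$ in absolute value. The set in (\ref{e-approx}) is
then empty.

Let $Q=\lceil32\pi k/\alpha\rceil$. Both $\log Q$ and $\log(64k/\alpha)$ are at
most $c_1\Theta+5$, which is at most $2c_1\Theta$ for large $N$ by
(\ref{e-alpha}). Hence $r\log Q\ll c_1^2\log N$ if $m=2$, and
$r\log Q\ll c_1\log N$ if $m\geq3$. If $c_1$ is small enough, we get $Q^r<N$.
By the pigeonhole principle there is a $t\neq0$ with $\|t\xi_l/N\|\leq1/Q$ for
all $l$. For every $x$ and $0\leq j<k$, we then have
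$$|u(x+jt)-u(x)|\leq\frac2\alpha\cdot\frac{2\pi k}{Q}\leq\frac18.$$

Remove from the set in (\ref{e-level}) all $x$ such that one of the points
$x+jt$, $0\leq j<k$, lies in the set in (\ref{e-approx}). At least
$\alpha N/8-\alpha N/32$ values of $x$ remain, and for each of them
$$P_A(x+jt)\geq\frac34-\frac1{16}-\frac18-\frac1{16}=\frac12,
\qquad0\leq j<k.$$
This proves (\ref{e-model}). \qed


\section{The exposure argument}\label{sec-exposure}

We now prove Theorem \ref{thm-transfer}. The points of $W$ will be put in a
random order, and we will look at the resulting sequence in two ways. If $W$ is
not known in advance, each new point is almost uniformly distributed in $\zz$,
and so it rarely lands where the model is inaccurate. This can be shown for all
$A$ at once. If instead $W$ and $A$ are given, each new point is uniformly
distributed in the unused part of $W$, and so it often lands at a point of $A$
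where the model predicts many new sums.

Let
$$\Lambda=\min\big(\lambda,(\log N)^{m+1}\big),\qquad
n=\Big\lfloor\frac{(\Lambda N)^{1/m}}{4m}\Big\rfloor=N^{1/m+o(1)}.$$
We condition on $|W|=M$, where $M\geq pN/2\geq2mn$. All estimates will be
uniform in $M$. Let $w_1,\dots,w_M$ be a uniformly random ordering of $W$. This
is a uniformly random sequence of $M$ distinct elements of $\zz$. Put
$$W_i=\{w_j:\ (i-1)n<j\leq in\}\quad(1\leq i<m),\qquad
b_t=w_{(m-1)n+t}\quad(1\leq t\leq n).$$

\medskip\noindent{\it Step 1: the covering process.}
A {\em pattern} is a triple $(I,\Gamma,T)$, where $I\subset\{1,\dots,mn\}$,
the set $\Gamma\subset\zz$ is symmetric with $|\Gamma|\leq N^{3\kappa}$, and
\begin{equation}\label{e-T}
T=\Big\{s:\ \re\sum_{\xi\in\Gamma}c_\xi e(s\xi/N)\geq\frac25\Big\}
\end{equation}
for some $c_\xi\in N^{-1}(\mathbb Z+i\mathbb Z)$ with $|c_\xi|\leq2$. The
collection of patterns does not depend on $W$, and its size is at most
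\begin{equation}\label{e-patterns}
2^{mn}\exp\big(O(N^{3\kappa}\log N)\big)\leq2^{(m+1)n}.
\end{equation}

Given a pattern, let $A_i=W_i\cap\{w_j:j\in I\}$ for $1\leq i<m$, and let
$$X=A_1+\dots+A_{m-1},\qquad\Pi=|A_1|\cdots|A_{m-1}|.$$
Define $S_0=T$ and, for $1\leq t\leq n$,
$$S_t=\begin{cases}
S_{t-1}\setminus(X+b_t)&\hbox{if }(m-1)n+t\in I,\\
S_{t-1}&\hbox{otherwise.}\end{cases}$$
If $\Pi>0$ and $S\subset\zz$ is non-empty, we set
\begin{align*}
G_S(b)&=\frac N\Pi\cdot\frac{|S\cap(X+b)|}{|S|},\\
F_S(b)&=\sum_{\xi\in\Gamma}\wphi_{A_1}(\xi)\cdots\wphi_{A_{m-1}}(\xi)\,
\overline{\wphi_S(\xi)}\,e(-b\xi/N).
\end{align*}
Thus $G_S(b)$ measures the proportion of $S$ covered by $X+b$, and the real
number $F_S(b)$ is the prediction for it made by the frequencies in $\Gamma$.
Let
$$B(S)=\{b\in\zz:\ |G_S(b)-F_S(b)|>1/10\}.$$
We call the step $t$ {\em bad} for the pattern if $\Pi>0$,
$S_{t-1}\neq\emptyset$, and
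$$|B(S_{t-1})|\leq N^{1-\kappa/2},\qquad b_t\in B(S_{t-1}).$$

\medskip\noindent{\it Step 2: two events which do not involve $A$.}
Fix a pattern. The sets $A_i$, $S_{t-1}$ and $B(S_{t-1})$ are determined by the
points preceding $b_t$. Given those points, $b_t$ is uniformly distributed on a
set of at least $N/2$ residues. Hence the conditional probability that step $t$
is bad is at most $2N^{-\kappa/2}$, and the probability of at least $v$ bad
steps is at most $2^n(2N^{-\kappa/2})^v$. In view of (\ref{e-patterns}), there
is a constant $C_0=C_0(m)$ such that with probability $1-o(1)$
\begin{equation}\label{e-fewbad}
\hbox{every pattern has at most $C_0n/\log N$ bad steps.}
\end{equation}

Next, let $J$ be the number of pairs of distinct tuples in
$W_1\times\dots\times W_{m-1}$ with equal sums. Fix the positions of the two
tuples in the sequence, and condition on all the points involved, except for one
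which occurs in only one of the tuples. This shows that the sums agree with
probability at most $2/N$. Therefore
$\ee J\leq2n^{2m-2}/N=n^{m-1}N^{-1/m+o(1)}$, and with probability $1-o(1)$
\begin{equation}\label{e-collisions}
J\leq n^{m-1}N^{-2/(3m)}.
\end{equation}

Let $\mathcal E$ be the event that both (\ref{e-fewbad}) and
(\ref{e-collisions}) hold. Let $\mathcal F$ be the event that $W$ is uniform and
that (\ref{e-transfer}) fails for some $A\subset W$ with $|A|\geq\alpha M$. The
event $\mathcal F$ depends only on the unordered set $W$. We will prove that
\begin{equation}\label{e-goal}
\pp(\mathcal E\,|\,W)\leq1/2\quad\hbox{for every $W$ for which $\mathcal F$ holds.}
\end{equation}
This gives $\pp(\mathcal F)\leq2(1-\pp(\mathcal E))=o(1)$, and the theorem
follows.

For the rest of the section we fix such a set $W$, together with a set $A$ for
which (\ref{e-transfer}) fails. Only the ordering is now random. We use the
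pattern in which
$$I=\{j\leq mn:\ w_j\in A\},\qquad\Gamma=\Gamma_A,$$
and $T$ is given by (\ref{e-T}) with $|c_\xi-\wphi_A(\xi)^m|\leq1/N$. This is a
pattern by Lemma \ref{lemma-sieve}(ii), and
\begin{equation}\label{e-sandwich}
\{s:\ P_A(s)\geq1/2\}\subset T\subset\{s:\ P_A(s)\geq1/3\}.
\end{equation}
We now have $A_i=A\cap W_i$, and the sets $A_i$ and $S_{t-1}$ are still
determined by the points preceding $b_t$. The process removes only elements of
$mA$. As (\ref{e-transfer}) fails, it follows that
\begin{equation}\label{e-large}
|S_t|>N\max\big(\exp(-c_2\alpha^{m+2}\lambda),\,N^{-\kappa}\big),
\qquad0\leq t\leq n.
\end{equation}

\medskip\noindent{\it Step 3: many steps are predicted to make progress.}
For $l\leq mn$, let $\mathcal G_l$ be the event that
$$\Big|\sum_{j\leq l'}{\bf 1}_A(w_j)e(-w_j\xi/N)
-\frac{l'|A|}{M}\wphi_A(\xi)\Big|\leq\sqrt n\log N$$
for all $l'\leq l$ and all $\xi$. By Lemma \ref{lemma-hoeffding},
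$\mathcal G_{mn}$ has probability $1-o(1)$.

Fix $t$, let $l=(m-1)n+t-1$, and condition on values of $w_1,\dots,w_l$ for
which $\mathcal G_l$ holds. Let $A'=A\setminus\{w_1,\dots,w_l\}$. The
exponential sums over $A_i$ and $A'$ are obtained by subtracting the sums in the
definition of $\mathcal G_l$ from each other or from $|A|\wphi_A(\xi)$. Since
$M-l\geq M/2\geq n$ and $\log N/(\alpha\sqrt n)=o(\eps_0)$, we find that
\begin{equation}\label{e-sizes}
|A_i|\geq\alpha n/2,\qquad|A'|\geq\alpha M/3,
\end{equation}
\begin{equation}\label{e-close}
\|\wphi_{A_i}-\wphi_A\|_\infty\leq\eps_0,\qquad
\|\wphi_{A'}-\wphi_A\|_\infty\leq\eps_0.
\end{equation}
Write $S=S_{t-1}$. By (\ref{e-close}) and (\ref{e-sandwich}),
\begin{align*}
\ee_{b\in A'}F_S(b)
&=\sum_{\xi\in\Gamma}\wphi_{A_1}(\xi)\cdots\wphi_{A_{m-1}}(\xi)\,
\wphi_{A'}(\xi)\,\overline{\wphi_S(\xi)}\\
&=\ee_{s\in S}P_A(s)+O(\eps_0|\Gamma|)\geq\frac3{10}.
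\end{align*}
By Lemma \ref{lemma-sieve}, (\ref{e-sizes}) and (\ref{e-close}), we also have
$$\ee_{b\in A'}F_S(b)^2\leq\frac3\alpha\,\ee_{b\in W}F_S(b)^2
\leq\frac6\alpha\sum_{\xi\in\Gamma}|\wphi_{A_1}(\xi)|^2
\leq\frac6\alpha\Big(\frac2\alpha+3\eps_0|\Gamma|\Big)\leq\frac{15}{\alpha^2}.$$
The points $b\in A'$ with $F_S(b)\geq1/5$ contribute at least $1/10$ to the
first of these averages. By the Cauchy--Schwarz inequality, they make up a
proportion at least $\alpha^2/1500$ of $A'$. Since $b_t$ is uniformly
distributed in $W\setminus\{w_1,\dots,w_l\}$, the conditional probability that
\begin{equation}\label{e-useful}
b_t\in A\quad\hbox{and}\quad F_{S_{t-1}}(b_t)\geq1/5
\end{equation}
is at least $\beta:=\alpha^3/4500$.

Whatever the earlier points are, then, the conditional probability that either
(\ref{e-useful}) holds or $\mathcal G_{(m-1)n+t-1}$ fails is at least $\beta$.
The number of such $t$ stochastically dominates a binomial variable with
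parameters $n$ and $\beta$, and $\beta n\to\infty$. Consequently, with
probability $1-o(1)$,
\begin{equation}\label{e-many}
\hbox{$\mathcal G_{mn}$ holds, and (\ref{e-useful}) holds for at least
$\beta n/2$ values of $t$.}
\end{equation}

\medskip\noindent{\it Step 4: most of the predicted progress is made.}
To prove (\ref{e-goal}), it remains to show that (\ref{e-many}) and
$\mathcal E$ cannot hold together. Suppose that they do. We first check that
\begin{equation}\label{e-Bsmall}
|B(S)|\leq N^{1-\kappa/2}\quad\hbox{whenever }|S|\geq N^{1-\kappa}.
\end{equation}
Let $\rho(x)$ be the number of tuples in $A_1\times\dots\times A_{m-1}$ with sum
$x$, and put
$$G^*_S(b)=\frac N\Pi\,\ee_{s\in S}\,\rho(s-b).$$
Then $G_S^*\geq G_S$. By (\ref{e-collisions}) and (\ref{e-sizes}),
$$\ee_b\big(G^*_S(b)-G_S(b)\big)=\frac{\Pi-|X|}\Pi\leq\frac J\Pi
\leq N^{-1/(2m)}.$$
The Fourier expansion of $G^*_S$ is the sum defining $F_S$, extended over all
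$\xi\in\zz$. For $\xi\notin\Gamma$ we have
$|\wphi_{A_1}(\xi)|\leq N^{-\kappa}+\eps_0\leq2N^{-\kappa}$. Hence, by
Plancherel's identity,
$$\ee_b|G^*_S(b)-F_S(b)|^2\leq4N^{-2\kappa}\frac N{|S|}\leq4N^{-\kappa}.$$
Applying Markov's inequality to both estimates, we get
$$|B(S)|/N\leq20N^{-1/(2m)}+1600N^{-\kappa},$$
which implies (\ref{e-Bsmall}).

By (\ref{e-large}), (\ref{e-Bsmall}) and (\ref{e-fewbad}), there are at most
$C_0n/\log N$ values of $t$ with $b_t\in B(S_{t-1})$. This is less than
$\beta n/4$, by (\ref{e-alpha}). It now follows from (\ref{e-many}) that for at
least $\beta n/4$ values of $t$ we have $b_t\in A$ and
$G_{S_{t-1}}(b_t)\geq1/10$, and therefore
$$|S_t|\leq\Big(1-\frac\Pi{10N}\Big)|S_{t-1}|.$$
Using $\Pi\geq(\alpha n/2)^{m-1}$ and $n^m\gg\Lambda N$, we conclude that
$$|S_n|\leq N\exp\Big(-\frac{\beta n\Pi}{40N}\Big)
\leq N\exp(-c_2\alpha^{m+2}\Lambda),$$
provided that $c_2$ was chosen small enough in terms of $m$. If
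$\Lambda=\lambda$, this contradicts (\ref{e-large}). Otherwise
$\alpha^{m+2}\Lambda\geq(\log N)^2$, so that $|S_n|\leq N^{1-\kappa}$, which
again contradicts (\ref{e-large}). This proves (\ref{e-goal}), and with it
Theorems \ref{thm-transfer} and \ref{thm-lower}. \qed


\section{Missing sums}\label{sec-missing}

We turn to the upper bounds. If the expected number of representations of a
residue is at most $\mu$, then it should be missing from the sumset with
probability roughly $e^{-\mu}$ or more. The next lemma shows that these events
are close enough to being independent for a union bound over all progressions.
The reduction to disjoint representations is in the spirit of Erd\H{o}s and
Tetali \cite{ET}. Let $\gamma=1/(10m)$.

\begin{lemma}\label{lemma-missing}
There is a $C_1=C_1(m)$ such that the following holds for large $N$. Let
$\lambda\leq N^\gamma$ and $\mu\geq0$. Let $A_0,T\subset\zz$ be fixed sets such
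that each $s\in T$ is the sum of the elements of at most $\mu p^{-m}$ of the
$m$-element subsets of $A_0$. If
$$C_1e^{2\mu}\log N\leq|T|\leq N^\gamma,$$
then $\pp\big(T\subset m(W\cap A_0)\big)\leq N^{-3}$.
\end{lemma}

\begin{proof}
Call a set $E\subset\zz$ an {\em edge} if $\sum_{x\in E}n_xx\in T$ for some
positive integers $n_x$ with sum $m$. Suppose that $|U|=O(1)$ and
$1\leq j\leq m$. There are $O(|T|N^{j-1})$ edges with $|E\setminus U|=j$, since
$N$ is prime and the last point is determined by the other points, the
coefficients and the sum. The sum of $p^j$ over these edges is therefore
$O(|T|(pN)^j/N)$. Recalling that $(pN)^m=\lambda N\geq N$, we see that this is
$O(N^{2\gamma})$ if $j=m$ and $O(N^{2\gamma-1/m})$ if $j<m$.

By an {\em extension} of $U$ we mean a set $U'$ of one of the following two
forms, where $E,E'$ are edges:

\smallskip
(a) $U'=U\cup E$, with $1\leq|E\setminus U|<m$;

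(b) $U'=U\cup E\cup E'$, with $|E\setminus U|=m$ and
$1\leq|E'\setminus(U\cup E)|<m$.

\smallskip\noindent
If $|U|\leq16m^2$, then the sum of $p^{|U'\setminus U|}$ over all extensions of
$U$ is $O(N^{4\gamma-1/m})$, hence at most $N^{-1/(2m)}$. Each extension adds
fewer than $2m$ points. Thus the probability that $W$ contains a chain of $8m$
successive extensions, starting from the empty set, is at most $N^{-4}$.

Suppose that there is no such chain. Then there is a $U\subset W$ with
$|U|\leq16m^2$ which has no extension inside $W$. By (a), each edge contained in
$W$ but not in $U$ has exactly $m$ elements and is disjoint from $U$. By (b),
any two distinct edges of this kind are disjoint. Let $C'=(16m^2)^m$, so that
$|mU|\leq C'$. If $T\subset m(W\cap A_0)$, it follows that all but at most $C'$
elements of $T$ are sums of pairwise disjoint $m$-element subsets of
$W\cap A_0$.

Since $p^m\leq1/2$, Lemma \ref{lemma-BK} shows that a given $s\in T$ is the sum
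of an $m$-element subset of $W\cap A_0$ with probability at most $1-e^{-2\mu}$.
We now sum over the choices of $C'$ exceptional elements and use the second part
of the same lemma. This gives
$$\pp\big(T\subset m(W\cap A_0)\big)
\leq N^{-4}+N^{C'}\big(1-e^{-2\mu}\big)^{|T|-C'},$$
which is at most $N^{-3}$ if $C_1$ is large enough.
\end{proof}


\section{Unpopular sums in niveau sets}\label{sec-niveau}

In this section we construct a dense set whose unpopular sums meet every long
progression in many points.

\begin{proposition}\label{prop-niveau}
For each $0<\alpha<1/2$ there is a $c_3\in(0,1]$ such that the following holds
for large $N$. Let $H\geq3$ be an integer with $H\log H\leq10^{-4}\log N$. Then
there are sets $A_0,S\subset\zz$ with $|A_0|\geq\alpha N$ such that

\smallskip
(i) $|A_0\cap(s-A_0)|\leq e^{-c_3H}N$ for all $s\in S$;

\smallskip
(ii) every progression of length $K$, where
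$\exp(36\sqrt{H\log H\log N})\leq K\leq N$, contains at least $K^{1/2}$
elements of $S$.
\end{proposition}

\begin{proof}
Let
$$d=\Big\lceil2\sqrt{\frac{H\log N}{\log H}}\,\Big\rceil,\qquad Q=(2H+1)^{3d}.$$
Then $d\geq\sqrt{\log N}$. As $2H+1\leq H^2$, we have
$\log Q\leq18\sqrt{H\log H\log N}$. In particular $Q\leq N^{1/5}$, and the
lengths in (ii) satisfy $K\geq Q^2$.

\medskip\noindent{\it Choice of the frequencies.}
Choose $\theta_1,\dots,\theta_d\in\zz$ independently and uniformly. For
$t\neq0$, call an index $j$ {\em $t$-dependent} if there are integers
$n_1,\dots,n_j\in[-H,H]$ with $n_j\neq0$ and
$$\|t(n_1\theta_1+\dots+n_j\theta_j)/N\|<1/Q.$$
Given $\theta_1,\dots,\theta_{j-1}$, this happens with probability at most
$(2H+1)^d\cdot3/Q\leq Q^{-1/2}$. Hence the probability that at least $d/H$
indices are $t$-dependent is at most
$$2^dQ^{-d/(2H)}\leq N\cdot H^{-3d^2/(2H)}\leq N^{-5}.$$
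The probability that $\sum n_j\theta_j=0$ for some non-zero
$(n_j)\in\{-1,0,1\}^d$ is at most $3^d/N=o(1)$. We can therefore fix the
$\theta_j$ so that there is no such relation, and so that for every $t\neq0$
fewer than $d/H$ indices are $t$-dependent.

\medskip\noindent{\it Definition of the sets.}
Choose $a\in(0,1]$ so that a standard normal variable exceeds $a\sqrt2$ with
probability greater than $\alpha$. For
$\omega_1,\dots,\omega_d\in\mathbb R/\mathbb Z$, let
$$Y(x)=\sum_{j=1}^d\cos2\pi\Big(\frac{\theta_jx}N+\omega_j\Big),\qquad
A_0=\{x:\ Y(x)\geq a\sqrt d\}.$$
If the $\omega_j$ are independent and uniform, then each $Y(x)$ is a sum of $d$
independent copies of a fixed variable with mean $0$ and variance $1/2$. By the
central limit theorem, the expected size of $A_0$ is at least $\alpha N$. We fix
the $\omega_j$ so that $|A_0|\geq\alpha N$, and put
$$\psi_j(s)=\frac{\theta_js}N+2\omega_j\in\mathbb R/\mathbb Z,\qquad
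S=\Big\{s:\ \sum_{j=1}^d\cos^2\pi\psi_j(s)\leq\frac{2d}H\Big\}.$$

\medskip\noindent{\it Proof of (i).}
Let $s\in S$. We have
$$Y(x)+Y(s-x)=\re\sum_{j=1}^dz_j\,e(\theta_jx/N),\qquad
z_j=e(\omega_j)\big(1+e(-\psi_j(s))\big),$$
and $\sum|z_j|^2=4\sum\cos^2\pi\psi_j(s)\leq8d/H$. We now use the usual proof of
Rudin's inequality. Apply the bound $e^{vy}\leq\cosh v+y\sinh v$, valid for
$|y|\leq1$, to each term and expand the product. As the $\theta_j$ satisfy no
relation with coefficients in $\{-1,0,1\}$, only the constant term survives
averaging in $x$. Thus for $\tau>0$
$$\ee_x\exp\big(\tau(Y(x)+Y(s-x))\big)\leq\prod_{j=1}^d\cosh(\tau|z_j|)
\leq\exp(4\tau^2d/H).$$
On $A_0\cap(s-A_0)$ we have $Y(x)+Y(s-x)\geq2a\sqrt d$. Markov's inequality with
$\tau=aH/(4\sqrt d)$ gives (i) with $c_3=a^2/4$.

\medskip\noindent{\it Proof of (ii).}
Consider a progression $s_l=s_0+lt$, $0\leq l<K$, and let $I$ be the set of
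indices which are not $t$-dependent. For $u\in(\mathbb R/\mathbb Z)^I$, define
$$\Phi(u)=\Big(\frac dH-\sum_{j\in I}\cos^2\pi u_j\Big)
\prod_{j\in I}\sin^{2H-2}\pi u_j.$$
This is a trigonometric polynomial of degree at most $H$ in each variable. The
absolute values of its coefficients add up to at most $2d$, since the
corresponding sums for $\cos^2\pi y$ and $\sin^2\pi y$ are equal to $1$. We have
$$\int_0^1\sin^{2H-2}\pi y\,dy=4^{1-H}\binom{2H-2}{H-1}\geq\frac1{2H},$$
$$\int_0^1\cos^2\pi y\,\sin^{2H-2}\pi y\,dy
=\frac1{2H}\int_0^1\sin^{2H-2}\pi y\,dy.$$
Hence the constant term of $\Phi$ is at least $\frac d{2H}(2H)^{-d}$.

Let $u^{(l)}=(\psi_j(s_l))_{j\in I}$. If $(n_j)_{j\in I}$ is a non-zero
frequency of $\Phi$, then $\|t\sum n_j\theta_j/N\|\geq1/Q$, because the largest
$j$ with $n_j\neq0$ is not $t$-dependent. The average of the corresponding
character over the points $u^{(l)}$ is therefore at most $Q/(2K)$ in absolute
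value. Since $K\geq Q^2\geq4H(2H)^dQ$, we obtain
$$\frac1K\sum_{l=0}^{K-1}\Phi(u^{(l)})
\geq\frac d{2H}(2H)^{-d}-\frac{dQ}K\geq\frac d{4H}(2H)^{-d}.$$
But $\Phi\leq d/H$ everywhere, so that $\Phi(u^{(l)})>0$ for at least
$\frac14(2H)^{-d}K\geq K^{1/2}$ values of $l$. For each of them,
$\sum_{j\in I}\cos^2\pi\psi_j(s_l)<d/H$. There are fewer than $d/H$ indices
outside $I$, and so $s_l\in S$.
\end{proof}


\section{Proof of Theorem \ref{thm-upper}}\label{sec-upper}

For part (i), let $K=\lceil C_1e^\lambda\log N\rceil$, where we may assume that
$C_1\geq1$. If $K>N^\gamma$, then $\lambda\gg\log N$, and the asserted bound
exceeds $N$ when $C$ is large. Otherwise $\lambda\leq\log N$, and we apply Lemma
\ref{lemma-missing} with $A_0=\zz$ and with $T$ a progression of length $K$.
Each residue is the sum of at most $N^{m-1}/m!$ sets of size $m$, so that we can
take $\mu=\lambda/2$. There are fewer than $N^2$ progressions of length $K$,
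hence with probability at least $1-1/N$ none of them lies in $mW$.

For part (ii), fix $\alpha'\in(\alpha,1/2)$, let $c_3$ be the constant given by
Proposition \ref{prop-niveau} for $\alpha'$, and put
$$H=\lceil R/c_3\rceil+1,\qquad
K=\big\lceil\exp(36\sqrt{H\log H\log N})\big\rceil.$$
Since $R\geq2$, we have $H\geq3$ and $H\log H\ll_\alpha R\log R$. Let
$c_4\leq10^{-4}$ be a small positive constant. If $H\log H>c_4\log N$, the
asserted bound again exceeds $N$ when $C$ is large. We may therefore assume that
$H\log H\leq c_4\log N$. If $c_4$ is small enough, this gives $K\leq N^\gamma$
and $\lambda\leq e^R\sqrt{\log N}\leq N^\gamma$.

Let $A_0$ and $S$ be the sets in Proposition \ref{prop-niveau}, with
$|A_0|\geq\alpha'N$, and let $A=W\cap A_0$. Since $pN\to\infty$, we have
$|A|\geq\alpha|W|$ with probability $1-o(1)$. By the choice of $H$,
$$e^{-c_3H}\leq e^{-R}\leq\sqrt{\log N}/\lambda.$$
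Hence each $s\in S$ is the sum of at most $\mu p^{-2}$ two-element subsets of
$A_0$, where $\mu=\frac12\sqrt{\log N}$. If $T$ is the intersection of $S$ with
a progression of length $K$, then
$$N^\gamma\geq|T|\geq K^{1/2}\geq\exp(18\sqrt{\log N})\geq C_1e^{2\mu}\log N.$$
By Lemma \ref{lemma-missing}, this progression lies in $A+A$ with probability at
most $N^{-3}$. Summing over all progressions, we see that with probability
$1-o(1)$ the sumset $A+A$ contains none of length $K$. Since
$\log K\ll_\alpha\sqrt{R\log R\log N}$, the proof is complete. \qed


\end{document}
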